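\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\USC}{USC}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\IL}{\Delta_\infty}
\newcommand{\FD}{\Delta_\infty^\ep}

\begin{document}
\title[A short approach to boundary-biased tug-of-war]{A short approach to boundary-biased tug-of-war and the infinity Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Armstrong and Smart proved that the two value functions of boundary-biased tug-of-war are continuous, and that they are the maximal and minimal solutions of a finite difference infinity Laplace equation. We give a short, self-contained proof of this theorem under the original hypotheses. It needs neither Perron's construction nor semicontinuous envelopes. One barrier, the square root of the distance, controls the game. Continuity holds for every bounded solution, because a largest jump would recur at higher and higher levels.

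The same barrier and a convexity lemma in one variable give convergence as $\ep\to0$. We thereby recover the existence of extremal solutions of $-\IL u=f$ and their generic uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the Dirichlet problem for the normalized infinity Laplacian $\IL u=|Du|^{-2}\langle D^2u\,Du,Du\rangle$ in a bounded domain $\Omega\subseteq\R^n$,
\begin{equation}\label{eq:pde}
-\IL u=f \ \text{ in }\Omega,\qquad u=g \ \text{ on }\partial\Omega,
\end{equation}
together with its finite difference approximation
\begin{equation}\label{eq:fd}
-\FD u=f \ \text{ in }\Omega,\qquad u=g \ \text{ on }\partial\Omega.
\end{equation}
The function $f$ is bounded and continuous, and it may change sign.

Peres, Schramm, Sheffield, and Wilson \cite{PSSW} connected \eqref{eq:pde} with the random-turn game tug-of-war, whose value functions are in general discontinuous. Armstrong and Smart \cite{AS} biased the coin near $\partial\Omega$ and so arrived at \eqref{eq:fd}. Their main theorem on this game \cite[Theorem 2.9]{AS} states that \eqref{eq:fd} has a maximal and a minimal solution, that both are continuous, and that they are the values for the two players. From it they obtained solutions of \eqref{eq:pde} for every $f$. They also showed that uniqueness is generic. It was previously known for $f\equiv0$ by Jensen \cite{J}, and for $f$ of one strict sign by \cite{PSSW,LW}.

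The proof in \cite{AS} runs Perron's method among upper semicontinuous functions. It requires a case analysis showing that semicontinuous envelopes preserve the difference inequality, a family of quadratic barriers with a jump at the boundary, a bump construction, and a continuity lemma for semicontinuous solutions. A martingale argument then identifies the result with a value function. The boundedness of the value functions and the dynamic programming principle are taken as known.

Here we reverse the order and begin with the value function. One half of the dynamic programming principle shows that it is a subsolution, and the martingale argument shows that it is the largest one. By monotonicity it is a solution. Two observations supply everything else. First, the square root of the distance to a boundary point is a strict supersolution, uniformly in $\ep$ and all the way up to that point. This yields termination, boundedness and the boundary values in one estimate. Second, a bounded solution cannot jump. The equation carries a largest jump to the point of steepest ascent, where the solution is higher by at least the size of the jump, and this cannot go on forever.

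Several ingredients are borrowed. Pulling toward a point and dynamic programming come from \cite{PSSW}, and the change of strategy in Lemma~\ref{lem:sub} comes from \cite[Lemma 3.7]{AS}. The monotonicity step is Tarski's \cite{T}. Liu and Schikorra \cite{LS} used it to solve dynamic programming equations without envelopes, and Han and Wang \cite{HW} treated tug-of-war on graphs of finite width. These two works concern equations whose solutions need not be continuous. Following the steepest slope from a maximum point goes back to Le Gruyer \cite{LG}, and underlies \cite[Lemma 3.5]{AS}; a version with approximate maxima, for a comparison principle, is in \cite{HW}. Our variant applies it to pairs of nearby points. Radial powers are of course familiar barriers for the differential equation.

For the passage to \eqref{eq:pde} we follow the plan of \cite{AS}, which is to take maxima over small balls, but we shorten both of the estimates on which it rests.

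\section{Preliminaries and main results}

\subsection*{Notation}
Our standing assumptions are those of \cite{AS}. The set $\Omega\subseteq\R^n$ is bounded, open and connected, $f\in C(\Omega)\cap L^\infty(\Omega)$, $g\in C(\partial\Omega)$, and $0<\ep<1$. We write $d$ for the path distance in $\bar\Omega$ and assume that the $d$-diameter $\diam(\Omega)$ is finite. By the Arzel\`a--Ascoli theorem, shortest paths exist and $d$ is lower semicontinuous. Topological terms and the balls $B(x,r)$ refer to the Euclidean metric. The distance $\dist(x,\partial\Omega)$ is the same in both metrics.

The two metrics need not be equivalent, but the following remark lets us pass between them. Put $\omega_g(r):=\max\{|g(p)-g(q)|:|p-q|\le r\}$. If $u=g$ on $\partial\Omega$, then
\begin{equation}\label{eq:euclid}
\sup_{|x-y|\le r}|u(x)-u(y)|\le\omega_g(r)+2\sup_{d(x,y)\le r}|u(x)-u(y)|.
\end{equation}
Indeed, if the segment $[x,y]$ misses $\partial\Omega$, then $d(x,y)=|x-y|$. Otherwise we cut the segment at its first and last points on $\partial\Omega$.

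\subsection*{The finite difference operator}
For $x\in\Omega$ let $A(x):=\{y\in\bar\Omega:d(x,y)\le\ep\}$, a compact set. For $y\in A(x)$ define
\[
\rho(x,y):=\begin{cases}\ep&\text{if }y\in\Omega,\\ d(x,y)&\text{if }y\in\partial\Omega,\end{cases}
\qquad
Q_u(x,y):=\frac{u(y)-u(x)}{\rho(x,y)}.
\]
Thus $d(x,y)\le\rho(x,y)\le\ep$ and $\rho(x,y)\ge\min\{\ep,\dist(x,\partial\Omega)\}$. The operator in \eqref{eq:fd} is
\[
\FD u:=\frac{S^+u-S^-u}{\ep},\qquad S^+u(x):=\sup_{A(x)}Q_u(x,\cdot),\quad S^-u(x):=-\inf_{A(x)}Q_u(x,\cdot).
\]
If the maximum of $u-v$ over $A(x)$ is attained at $x$, then $Q_u(x,\cdot)\le Q_v(x,\cdot)$, and so
\begin{equation}\label{eq:touch}
S^+u(x)\le S^+v(x),\quad S^-u(x)\ge S^-v(x),\quad -\FD u(x)\ge-\FD v(x).
\end{equation}
A \emph{subsolution} of \eqref{eq:fd} is a bounded function $w:\bar\Omega\to\R$ with $-\FD w\le f$ in $\Omega$ and $w\le g$ on $\partial\Omega$. Reversing the inequalities defines a \emph{supersolution}, and a \emph{solution} is both. No continuity or measurability is assumed.

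\subsection*{Boundary-biased tug-of-war}
A token starts at $x_0\in\Omega$. When it is at $x\in\Omega$, Player I names a point $y\in A(x)$ and Player II names a point $z\in A(x)$. With $a:=\rho(x,y)$ and $b:=\rho(x,z)$, the token moves to $y$ with probability $b/(a+b)$ and to $z$ otherwise. Let $\tau$ be the first $k$ with $x_k\in\partial\Omega$. At that time the game stops and Player I receives
\[
\Pi:=g(x_\tau)+P_\tau,\qquad\text{where}\quad P_k:=\frac\ep2\sum_{j=1}^k\rho(x_{j-1},x_j)f(x_{j-1}).
\]

A \emph{strategy} assigns a point of $A(x_k)$ to each history $(x_0,\dots,x_k)$. Once both strategies are fixed, each stage has at most two outcomes, so no question of measurability arises. If $\tau<\infty$ almost surely and $\E\Pi$ exists in $[-\infty,\infty]$, we set $F_I=F_{II}=\E\Pi$. In all other cases $F_I=-\infty$ and $F_{II}=+\infty$. The \emph{value functions} are
\[
V_I(x_0):=\sup_{\sigma_I}\inf_{\sigma_{II}}F_I(\sigma_I,\sigma_{II}),\qquad
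V_{II}(x_0):=\inf_{\sigma_{II}}\sup_{\sigma_I}F_{II}(\sigma_I,\sigma_{II}),
\]
extended by $g$ on $\partial\Omega$. Exchanging the players shows that $-V_I$ is the function $V_{II}$ for the data $(-f,-g)$.

\subsection*{The infinity Laplace equation}
For $\varphi\in C^2$, let $\IL^+\varphi(x)$ equal $\IL\varphi(x)$ if $D\varphi(x)\ne0$, and the largest eigenvalue of $D^2\varphi(x)$ if $D\varphi(x)=0$. This is an upper semicontinuous function of $x$. An upper semicontinuous function $u$ satisfies $-\IL u\le f$ in the \emph{viscosity sense} if $-\IL^+\varphi(x)\le f(x)$ whenever $\varphi\in C^2$ and $u-\varphi$ has a local maximum at $x$. It suffices to test strict maxima. The inequality $-\IL v\ge f$ means $-\IL(-v)\le-f$. All differential inequalities below have this meaning.

\subsection*{Main results}
Our principal aim is the following theorem. It is \cite[Theorem 2.9]{AS}, with a final sentence added.

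\begin{thm}\label{thm:main}
The value functions $V_I$ and $V_{II}$ belong to $C(\bar\Omega)$ and solve \eqref{eq:fd}. Every subsolution $w$ of \eqref{eq:fd} satisfies $w\le V_{II}$, and every supersolution $w$ satisfies $w\ge V_I$. In fact, every solution of \eqref{eq:fd} belongs to $C(\bar\Omega)$.
\end{thm}

\begin{cor}\label{cor:value}
If $f\ge0$ or $f\le0$, then $V_I=V_{II}$, and this function is the only solution of \eqref{eq:fd}.
\end{cor}

The next theorem contains \cite[Theorem 2.11 and Corollary 2.12]{AS}.

\begin{thm}\label{thm:conv}
Let $\ep_j\to0$.
\begin{enumerate}
\item[(i)] Suppose that $u_j\in C(\Omega)$ satisfies $-\IL^{\ep_j}u_j\le f$ wherever $\dist(\cdot,\partial\Omega)>\ep_j$, and that $u_j\to u$ locally uniformly. Then $-\IL u\le f$ in $\Omega$. Here $f\in C(\Omega)$ may be unbounded.
\item[(ii)] If $u_j$ solves \eqref{eq:fd} with $\ep=\ep_j$, then a subsequence converges uniformly on $\bar\Omega$ to a solution of \eqref{eq:pde}.
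\end{enumerate}
\end{thm}

Finally we recover \cite[Theorems 2.14, 2.16 and 2.18]{AS}.

\begin{thm}\label{thm:pde}
Problem \eqref{eq:pde} has the following properties.
\begin{enumerate}
\item[(i)] It has solutions $\underline u,\bar u\in C(\bar\Omega)$, locally Lipschitz in $\Omega$, such that $w\le\bar u$ whenever $w\in\USC(\bar\Omega)$, $-\IL w\le f$ in $\Omega$ and $w\le g$ on $\partial\Omega$. Likewise, $\underline u$ lies below every lower semicontinuous supersolution.
\item[(ii)] With $f+c$ in place of $f$, the solution is unique for all but countably many $c\in\R$.
\item[(iii)] Suppose that $f>0$, $f<0$ or $f\equiv0$. If $u,-v\in\USC(\bar\Omega)$ and $-\IL u\le f\le-\IL v$ in $\Omega$, then $\max_{\bar\Omega}(u-v)=\max_{\partial\Omega}(u-v)$.
\end{enumerate}
\end{thm}

\subsection*{Overview of this article}
Theorem~\ref{thm:main} is proved in Section~\ref{sec:fd} from three lemmas, and Corollary~\ref{cor:value} follows it. The rest of the paper is not needed for these results. Section~\ref{sec:conv} contains the proof of Theorem~\ref{thm:conv}, and Section~\ref{sec:pde} that of Theorem~\ref{thm:pde}. No result of the papers cited above is assumed. We do not revisit the further results of \cite{AS} on small $f$, stability, and quantitative dependence.

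\section{The finite difference equation}\label{sec:fd}

Let $u$ be bounded, and suppose that the players name $y$ and $z$ when the token is at $x$. The expected value of $u$ at the next position, plus the running payoff of this stage, is
\[
E_{y,z}u(x):=\frac b{a+b}\Big(u(y)+\frac\ep2af(x)\Big)+\frac a{a+b}\Big(u(z)+\frac\ep2bf(x)\Big).
\]
Rearranging gives
\begin{equation}\label{eq:step}
E_{y,z}u(x)-u(x)=\frac{ab}{a+b}\big(Q_u(x,y)+Q_u(x,z)+\ep f(x)\big).
\end{equation}
Define
\[
Tu(x):=\inf_{z\in A(x)}\sup_{y\in A(x)}E_{y,z}u(x)\ \text{ for }x\in\Omega,\qquad Tu:=g\ \text{ on }\partial\Omega.
\]
The map $T$ preserves order and boundedness. For fixed $x$, the factor $ab/(a+b)$ stays between two positive constants. By \eqref{eq:step}, $Tu(x)-u(x)$ is therefore positive, zero or negative together with $\FD u(x)+f(x)$. Hence the subsolutions of \eqref{eq:fd} are the bounded functions with $w\le Tw$, and the solutions are the bounded fixed points of $T$.

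Our barrier comes from an elementary inequality. Put $R:=1+\diam(\Omega)$ and $\kappa:=(8R^{3/2})^{-1}$. If $0<t\le R$, $a>0$ and $b=\min\{t,\ep\}$, then
\begin{equation}\label{eq:sqrt}
\frac{\sqrt{t+a}-\sqrt t}{a}+\frac{\sqrt{t-b}-\sqrt t}{b}\le\frac1{2\sqrt t}-\Big(\frac1{2\sqrt t}+\frac b{8t^{3/2}}\Big)\le-\kappa\ep.
\end{equation}
The first step is Taylor's formula, and the second uses $b\ge\ep t/R$. For each $\eta>0$ we fix a constant $K_\eta$, independent of $\ep$, such that
\begin{equation}\label{eq:K}
\kappa K_\eta>\|f\|_{L^\infty(\Omega)}\quad\text{and}\quad|g(q)-g(p)|\le\eta+K_\eta|q-p|^{1/2}\quad(p,q\in\partial\Omega).
\end{equation}
A player \emph{pulls toward} $p\in\bar\Omega$ by naming, at each position $x$, the point at distance $\min\{d(x,p),\ep\}$ from $x$ on a shortest path to $p$.

\begin{lem}\label{lem:pull}
Suppose that one player pulls toward $p\in\partial\Omega$. Whatever the other player does, $\tau<\infty$ almost surely, and
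\[
\E|\Pi-g(p)|\le\eta+K_\eta\sqrt{d(x_0,p)}\qquad\text{for every }\eta>0.
\]
\end{lem}

\begin{proof}
By symmetry we may suppose that Player II pulls. Let $\varphi:=\sqrt{d(\cdot,p)}$. At a position $x$ with $d(x,p)=t$, her point $z$ satisfies $b=\min\{t,\ep\}$ and $d(z,p)=t-b$. Her opponent's point satisfies $d(y,p)\le t+a$. Thus $Q_\varphi(x,y)+Q_\varphi(x,z)+\ep\kappa\le0$ by \eqref{eq:sqrt}. Applying \eqref{eq:step} with the constant $\kappa$ in place of $f$, we see that
\[
\varphi(x_k)+\kappa L_k,\qquad\text{where}\quad L_k:=\frac\ep2\sum_{j=1}^k\rho(x_{j-1},x_j),
\]
is a nonnegative supermartingale when stopped at $\tau$. Each stage that does not end the game adds $\ep^2/2$ to $L_k$, so $\tau<\infty$ almost surely. Fatou's lemma gives $\E[\varphi(x_\tau)+\kappa L_\tau]\le\varphi(x_0)$. Finally, $|\Pi-g(p)|\le\eta+K_\eta(\varphi(x_\tau)+\kappa L_\tau)$ by \eqref{eq:K}.
\end{proof}

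Since either player may pull, both $u=V_I$ and $u=V_{II}$ satisfy
\begin{equation}\label{eq:bdry}
|u(x)-g(p)|\le\eta+K_\eta\sqrt{d(x,p)}\qquad(x\in\bar\Omega,\ p\in\partial\Omega,\ \eta>0).
\end{equation}
In particular they are bounded.

\begin{lem}\label{lem:sub}
If $w$ is bounded and $w\le Tw$, then $w\le V_{II}$.
\end{lem}

\begin{proof}
Fix $x_0\in\Omega$, $\eta>0$ and a strategy $\sigma_{II}$. Suppose that at the $k$th stage the token is at $x$ and $\sigma_{II}$ prescribes $z$. Since $w(x)\le Tw(x)$, Player I can name a point $y$ with $E_{y,z}w(x)\ge w(x)-2^{-k}\eta$. This defines a strategy $\sigma$, under which
\[
\E\big[w(x_{N\wedge\tau})+P_{N\wedge\tau}\big]\ge w(x_0)-\eta\qquad\text{for every }N.
\]
If $\prob(\tau=\infty)>0$, then $F_{II}(\sigma,\sigma_{II})=+\infty$. Otherwise, let $\sigma^N$ follow $\sigma$ for $N$ stages and then pull toward a fixed boundary point. By Lemma~\ref{lem:pull}, this game ends almost surely and has an integrable payoff. On $\{\tau>N\}$, the conditional expectation of $\Pi-P_N$ is at least $w(x_N)-C$, with $C$ independent of $N$. On $\{\tau\le N\}$ we have $g(x_\tau)\ge w(x_\tau)$. Therefore
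\[
F_{II}(\sigma^N,\sigma_{II})\ge w(x_0)-\eta-C\,\prob(\tau>N).
\]
The last probability is the same under $\sigma^N$ as under $\sigma$, so it tends to zero. In both cases $\sup_{\sigma_I}F_{II}(\sigma_I,\sigma_{II})\ge w(x_0)-\eta$.
\end{proof}

We come to the continuity of solutions.

\begin{lem}\label{lem:cont}
A solution $u$ of \eqref{eq:fd} that satisfies \eqref{eq:bdry} belongs to $C(\bar\Omega)$.
\end{lem}

\begin{proof}
By \eqref{eq:euclid}, it suffices to show that the largest jump
\[
\gamma:=\lim_{r\downarrow0}\ \sup\{u(x)-u(y):d(x,y)\le r\}
\]
is zero. Suppose that $\gamma>0$. Call a sequence of pairs $(x_k,y_k)$ \emph{extremal} if $\delta_k:=d(x_k,y_k)\to0$ and $u(x_k)-u(y_k)\to\gamma$. Such sequences exist. From any one of them we will produce another, $(z_k,z_k')$, with
\begin{equation}\label{eq:climb}
u(z_k)\ge u(x_k)+\gamma+o(1).
\end{equation}
Repeating this step contradicts the boundedness of $u$.

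By \eqref{eq:bdry}, the points of an extremal sequence eventually stay in a compact subset of $\Omega$. Hence $f(x_k)-f(y_k)\to0$, and $\rho(x_k,\cdot)$ and $\rho(y_k,\cdot)$ are bounded away from zero. Say that $z\in A(x_k)$ and $z'\in A(y_k)$ are \emph{matched} if
\[
d(z,z')\le\delta_k\quad\text{and}\quad|\rho(x_k,z)-\rho(y_k,z')|\le\delta_k.
\]
Every $z\in A(x_k)$ has a match. If $z\in A(y_k)$, take $z'=z$. If not, take the point $z'$ at distance $\ep$ from $y_k$ on a shortest path to $z$; then $\rho(y_k,z')=\ep$ and $\ep-\delta_k\le\rho(x_k,z)\le\ep$. In the same way, every $z'\in A(y_k)$ has a match. Uniformly over matched points,
\begin{equation}\label{eq:match}
Q_u(x_k,z)-Q_u(y_k,z')=\frac{u(z)-u(z')-\gamma}{\rho(x_k,z)}+o(1)\le o(1),
\end{equation}
where the inequality comes from the definition of $\gamma$. Taking suprema and infima gives
\[
S^+u(x_k)\le S^+u(y_k)+o(1),\qquad S^-u(y_k)\le S^-u(x_k)+o(1).
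\]
Since $S^-u=S^+u+\ep f$, these two inequalities force $S^+u(x_k)=S^+u(y_k)+o(1)$.

Now choose $z_k$ with $Q_u(x_k,z_k)=S^+u(x_k)+o(1)$, and let $z_k'$ be a match for it. For this pair the left side of \eqref{eq:match} is at least $S^+u(x_k)-S^+u(y_k)+o(1)=o(1)$. Hence $u(z_k)-u(z_k')\to\gamma$, and $(z_k,z_k')$ is extremal. In particular $z_k\in\Omega$ for large $k$, so $\rho(x_k,z_k)=\ep$. Since also $x_k\in A(y_k)\cap\Omega$ for large $k$, we conclude that
\[
u(z_k)-u(x_k)=\ep S^+u(y_k)+o(1)\ge u(x_k)-u(y_k)+o(1)=\gamma+o(1).
\]
This is \eqref{eq:climb}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
We first check that $V:=V_{II}$ satisfies $V\le TV$. Fix $x\in\Omega$, $z\in A(x)$ and $\eta>0$. Let Player II name $z$ at the first stage. If the token lands at $x_1\in\Omega$, let her continue with a strategy that guarantees $F_{II}\le V(x_1)+\eta$ in the game started at $x_1$. If Player I opens with $y$, the whole game then ends almost surely, with expected payoff at most $E_{y,z}V(x)+\eta$. Taking the supremum over $y$ and the infimum over $z$, and letting $\eta\to0$, gives $V(x)\le TV(x)$.

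Since $T$ preserves order, $TV\le T(TV)$. Lemma~\ref{lem:sub}, applied to $w=TV$, gives $TV\le V$. Thus $V_{II}$ solves \eqref{eq:fd}, and by Lemma~\ref{lem:sub} it lies above every subsolution. Replacing $(f,g)$ by $(-f,-g)$ shows that $V_I$ is a solution lying below every supersolution. Any solution lies between $V_I$ and $V_{II}$. It therefore satisfies \eqref{eq:bdry}, and it is continuous by Lemma~\ref{lem:cont}.
\end{proof}

For uniqueness we use Le Gruyer's argument \cite{LG} in the form given in \cite[Theorem 2.7]{AS}. We claim no novelty here, and include the proof for completeness.

\begin{lem}\label{lem:comp}
Let $\Sigma\subseteq\bar\Omega$ be compact, let $u,-v\in\USC(\Sigma)$, and let $M$ be the set where $u-v$ attains its maximum. Suppose that $M\subseteq\Omega$, and that $A(x)\subseteq\Sigma$ and $-\FD u(x)\le-\FD v(x)$ for every $x\in M$. Then $\FD u=\FD v$ on $M$. Moreover, if $F$ is the set where $v|_M$ is least, then $v(y)>v(x)$ for all $x\in F$ and $y\in A(x)\setminus F$, and $-\FD v<0$ at some point of $F$.
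\end{lem}

\begin{proof}
The slopes $S^+u$ and $S^-v$ are finite on $M$, so \eqref{eq:touch} and the hypothesis give $S^\pm u=S^\pm v$ there. Let $x\in F$. The positive part of $-Q_v(x,\cdot)$ is upper semicontinuous on $A(x)$, so the slope $S^-v(x)\ge0$ is attained. Any point $y$ attaining it satisfies
\[
u(x)-u(y)\le\rho(x,y)S^-u(x)=\rho(x,y)S^-v(x)=v(x)-v(y).
\]
Hence $y\in M$ and $v(y)\ge v(x)$. It follows that $S^-v(x)=0$. Every $y\in A(x)$ with $v(y)\le v(x)$ now attains this slope, and so belongs to $F$. At a boundary point $x$ of the compact set $F$ we have $A(x)\not\subseteq F$, and therefore $S^+v(x)>0=S^-v(x)$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:value}}]
If $V_I\ne V_{II}$, then Lemma~\ref{lem:comp} applies with $\Sigma=\bar\Omega$ to the pairs $(V_{II},V_I)$ and $(-V_I,-V_{II})$. It shows that $f$ takes both a negative and a positive value.
\end{proof}

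\section{Convergence}\label{sec:conv}

Compactness follows from the same barrier, now centered at an interior point. The next lemma takes the place of \cite[Lemmas 3.9 and 3.10]{AS}.

\begin{lem}\label{lem:equi}
Every solution $u$ of \eqref{eq:fd} satisfies
\[
u(x)-u(y)\le\eta+K_\eta\sqrt{d(x,y)+\ep}\qquad(x,y\in\bar\Omega,\ \eta>0).
\]
\end{lem}

\begin{proof}
By \eqref{eq:bdry} we may assume that $y\in\Omega$. Put $\varphi:=\sqrt{d(\cdot,y)+\ep}$ away from $y$, and $\varphi(y):=0$. Then $u-K_\eta\varphi$ is upper semicontinuous and attains its maximum at some $x\in\bar\Omega$.

Suppose that $x\in\Omega\setminus\{y\}$, and let $t:=d(x,y)+\ep$. We have $\varphi\le\sqrt{t+\rho(x,\cdot)}$ on $A(x)$. The point $z$ that pulls from $x$ toward $y$ has $\rho(x,z)=\ep$ and $\varphi(z)\le\sqrt{t-\ep}$. So \eqref{eq:sqrt} gives $-\FD\varphi(x)\ge\kappa$. By \eqref{eq:touch}, $f(x)\ge\kappa K_\eta$, contrary to \eqref{eq:K}. The maximum is thus attained at $y$ or on $\partial\Omega$. In either case it is at most $u(y)+\eta$, by \eqref{eq:bdry}.
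\end{proof}

We write $u^r(x):=\max_{\bar B(x,r)}u$ and $u_r(x):=\min_{\bar B(x,r)}u$. For $c=0$ the following lemma is well known \cite[Lemma 4.1]{C}, and its relevance to the difference equation is pointed out in \cite{AS2}. For general $c$ it is a form of comparison with quadratic cones \cite{PSSW,LW}. We prove it directly from the definition.

\begin{lem}\label{lem:convex}
If $u\in\USC(\bar B(x,r_0))$ satisfies $-\IL u\le c$ in $B(x,r_0)$ for a constant $c\in\R$, then $r\mapsto u^r(x)+\frac c2r^2$ is convex on $[0,r_0]$.
\end{lem}

\begin{proof}
The function $m(r):=u^r(x)$ is nondecreasing and upper semicontinuous. If the lemma fails, then for some $c'>c$ the function $m+\frac{c'}2r^2$ rises above one of its chords. Maximizing the difference, we find $s\in(0,r_0)$ and a polynomial $q$ with $q''=-c'$, such that $m\le q$ near $s$ and $m(s)=q(s)$. Since $m$ is nondecreasing, $q'(s)\ge0$. Choose $y\in\bar B(x,s)$ with $u(y)=m(s)$.

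If $q'(s)>0$, then $m(r)<m(s)$ for $r<s$, and so $|y-x|=s$. In this case $\psi(w):=q(|w-x|)$ touches $u$ from above at $y$. If $q'(s)=0$, then for $w$ near $y$,
\[
u(w)\le m(s+|w-y|)\le q(s+|w-y|)=u(y)-\tfrac{c'}2|w-y|^2=:\psi(w).
\]
In both cases $\psi$ is smooth near $y$ and $-\IL^+\psi(y)=c'>c$, a contradiction.
\end{proof}

Suppose that $\bar B(x,2\ep)\subseteq\Omega$ and that $-\IL u\le c$ in $B(x,2\ep)$. On $A(x)=\bar B(x,\ep)$, the maximum of $u^\ep$ is $u^{2\ep}(x)$ and its minimum is at least $u(x)$. Lemma~\ref{lem:convex} therefore gives
\begin{equation}\label{eq:ball}
-\FD u^\ep(x)\le\frac{2u^\ep(x)-u^{2\ep}(x)-u(x)}{\ep^2}\le c.
\end{equation}
This is \cite[Proposition 5.3]{AS}; a different proof of a more general statement is in \cite{ASS}. The remaining deductions follow \cite{AS}.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:conv}}]
(i) Suppose that $u-\varphi$ has a strict local maximum at $x_0$ and that $-\IL^+\varphi>c>f$ at $x_0$, for some constant $c$. These inequalities persist on a small ball $\bar B(x_0,2r)\subseteq\Omega$, in which $x_0$ is the only maximum point. A function touching $\varphi$ from below has the same gradient and no larger a Hessian, so $-\IL\varphi\ge c$ in this ball in the viscosity sense. By \eqref{eq:ball} applied to $-\varphi$, we have $-\IL^{\ep_j}\varphi_{\ep_j}\ge c$ in $B(x_0,r)$ for large $j$. The maximum points $x_j$ of $u_j-\varphi_{\ep_j}$ on $\bar B(x_0,r)$ tend to $x_0$. For large $j$, \eqref{eq:touch} then gives $f(x_j)\ge c$, which is false.

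(ii) The functions $u_j$ are uniformly bounded by \eqref{eq:bdry}. Given $\eta>0$, choose $r>0$ with $K_\eta\sqrt{2r}\le\eta$ and $\omega_g(r)\le\eta$. By Lemma~\ref{lem:equi} and \eqref{eq:euclid}, $|u_j(x)-u_j(y)|\le5\eta$ whenever $|x-y|\le r$ and $\ep_j\le r$. The finitely many remaining $u_j$ are uniformly continuous. The sequence is thus equicontinuous, and a subsequence converges uniformly. Now apply (i) to $u_j$ and to $-u_j$.
\end{proof}

\section{Applications to the infinity Laplace equation}\label{sec:pde}

\begin{prop}\label{prop:comp}
Let $h,\tilde h\in C(\Omega)$ satisfy $h<\tilde h$ or $h\equiv\tilde h\equiv0$. If $u,-v\in\USC(\bar\Omega)$ satisfy $-\IL u\le h$ and $-\IL v\ge\tilde h$ in $\Omega$, then $\max_{\bar\Omega}(u-v)=\max_{\partial\Omega}(u-v)$.
\end{prop}

\begin{proof}
Suppose not. Let $M_\ep$ be the set where $u^\ep-v_\ep$ attains its maximum on $\Sigma_\ep:=\{x\in\Omega:\dist(x,\partial\Omega)\ge2\ep\}$. For small $\ep$ this maximum is at least $\max_{\bar\Omega}(u-v)$. By semicontinuity, the sets $M_\ep$ therefore lie in a fixed compact subset of $\Omega$ for all small $\ep$. At $x\in M_\ep$ we then have $A(x)\subseteq\Sigma_\ep$ and, by \eqref{eq:ball},
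\[
-\FD u^\ep(x)\le h^{2\ep}(x)\le\tilde h_{2\ep}(x)\le-\FD v_\ep(x).
\]
If $h<\tilde h$, the middle inequality is strict for small $\ep$. If $h\equiv\tilde h\equiv0$, then $-\FD v_\ep\ge0$ on $M_\ep$. Either conclusion contradicts Lemma~\ref{lem:comp}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:pde}}]
(i) Let $u_k$ be a solution of \eqref{eq:pde} with right side $f+1/k$, obtained from Theorems~\ref{thm:main} and \ref{thm:conv}. We may take the same constants $K_\eta$ for all $k$. By Lemma~\ref{lem:equi}, $|u_k(x)-u_k(y)|\le\eta+K_\eta\sqrt{d(x,y)}$. In view of \eqref{eq:euclid}, a subsequence converges uniformly to some $\bar u\in C(\bar\Omega)$.

A strict local maximum of $\bar u-\varphi$ is a limit of local maxima of $u_k-\varphi$, and $\IL^+\varphi$ is upper semicontinuous. Hence $-\IL\bar u\le f$, and in the same way $-\IL\bar u\ge f$. Any $w$ as in the statement lies below each $u_k$ by Proposition~\ref{prop:comp}, and so below $\bar u$. If $\bar B(x,r)\subseteq\Omega$ and $|y-x|\le r$, then Lemma~\ref{lem:convex} gives
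\[
\bar u(y)-\bar u(x)\le\Big(\frac{\osc\bar u}r+\frac r2\|f\|_{L^\infty(\Omega)}\Big)|y-x|.
\]
Thus $\bar u$ is locally Lipschitz. The function $\underline u$ is obtained by symmetry.

(ii) Let $\underline u_c\le\bar u_c$ be the extremal solutions for $f+c$. By Proposition~\ref{prop:comp}, $\bar u_c\le\underline u_{c'}$ whenever $c<c'$. The open intervals $\big(\int_\Omega\underline u_c,\int_\Omega\bar u_c\big)$ are therefore disjoint, and all but countably many are empty. When the interval is empty, $\underline u_c=\bar u_c$.

(iii) The case $f\equiv0$ is part of Proposition~\ref{prop:comp}. If $f>0$, add a constant to $v$ so that $v\ge0$. For $\delta>0$ we have $-\IL((1+\delta)v)\ge(1+\delta)f>f$, and the proposition gives $u-(1+\delta)v\le\max_{\partial\Omega}(u-v)$ on $\bar\Omega$. Now let $\delta\to0$. The case $f<0$ is symmetric.
\end{proof}

\end{document}
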